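# A conservative and bound-preserving Galerkin method for incompressible variable density flow that captures density jumps with high order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a Galerkin method for the variable density incompressible Navier–Stokes equations on a fixed simplicial mesh. For every time step size it keeps the density within its initial bounds pointwise, is shift-invariant, conserves mass, momentum and angular momentum locally, and produces no kinetic energy. Our main result is that the bounds make the method accurate at material interfaces. With polynomials of any degree $k$, the density update transports a jump across a smooth interface with an $L^1$ error of order $(h+\tau)^k$, although the interface is neither fitted nor tracked. For the coupled two-fluid problem with constant viscosity we prove convergence of order $3/2$. This order is optimal for the velocity in the energy norm, and no piecewise polynomial density can attain it. For smooth solutions the method is of high order uniformly in the viscosity.

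## 1. Introduction.

Two immiscible fluids are often simulated as one incompressible fluid whose density jumps across a moving interface. A fixed mesh can then be used, and the interface needs no separate treatment. The density is carried by the flow, so it stays in the range of its initial values, and adding a constant to it does not change how it is transported. Mass, momentum and angular momentum are conserved, and no kinetic energy is produced. A discretization should inherit these properties, and it should put the interface in the right place.

Much is known about the first requirement. Charnyi et al. [1] obtained the conservation laws for constant density with their EMAC formulation. Gawlik and Gay-Balmaz [2] and Lundgren and Nazarov [3] treated variable density. The densities of [2, 3] can become negative, and [3] proposes the search for discretizations that are both positivity-preserving and shift-invariant. Recent bound-preserving methods include [4, 5, 6, 7].

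The second requirement meets a barrier. A piecewise polynomial on an unfitted mesh cannot approximate a jump better than $O(h)$ in $L^1$, and standard schemes of order $k$ transport a jump with the rate $k/(k+1)$ only [8]. For the coupled equations, the error estimates known to us assume a smooth density (see [9] and its references), while discontinuous densities are treated by compactness, without a rate [10]. Higher order is available when the interface is tracked by the mesh or by markers [11, 12]. Volume-of-fluid and moment-of-fluid methods [13] reconstruct the interface in each cell. They are analyzed for prescribed velocities in [12], and reconstructions of high order are studied in [14]. We know of no conservative, bound-preserving method on a fixed mesh that has been proved to transport jumps with arbitrary order, or to exceed first order in the coupled problem.

In this work we construct such a method. It rests on one observation. If $c=\operatorname{sign}\varphi$ and $|c_h|\le1$, then

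$$\int|c-c_h|\,|\varphi|\,dx=\int(c-c_h)\,\varphi\,dx .$$

A weighted $L^1$ error is thus a moment of the error against a smooth function, and Galerkin methods compute such moments with high order. A limiter enforces the bounds by altering these moments. We instead keep all the moments and represent them by a bounded, non-polynomial function.

The ingredients have precedents. Bounded representatives of moments come from entropy closures [15], and related entropy variables are used in [16, 17]. Trial functions generated by the adjoint transport operator appear in [18]. The accuracy of moments of discontinuous solutions goes back to [19]. The weighted $L^1$ functional is used for two-phase flow in [20] and for bang-bang control in [21]. Our velocity correction is a version of that of [22].

The properties of the method are collected in Theorem 3.1, and the main results are Theorems 4.1 and 5.1. Section 2 fixes the model and the notation, and Section 3 defines the method. Section 4 analyzes the density update. Section 5 analyzes the coupled method and shows that the rate is sharp. Section 6 concludes.

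## 2. Preliminaries.

### 2.1. The model problem.

On the periodic box $\Omega=(\mathbb R/\mathbb Z)^d$, $d\in\{2,3\}$, and for $0\le t\le T$, we consider the non-dimensional equations

$$
\begin{aligned}
\partial_t\rho+u\cdot\nabla\rho&=0,\qquad \operatorname{div}u=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\operatorname{div}(2\mu\,\mathbb Du)+\nabla p&=\rho f .
\end{aligned}\tag{2.1}
$$

Here $\mathbb Du$ is the symmetric gradient, $\mu\ge0$ is constant and $f$ is a bounded acceleration. The initial density takes values in $[\rho_{\min},\rho_{\max}]$, with $0<\rho_{\min}<\rho_{\max}$. Exact and discrete densities are always written as

$$\rho=\tfrac12(\rho_{\max}+\rho_{\min})+\tfrac12(\rho_{\max}-\rho_{\min})\,c,\qquad |c|\le1. \tag{2.2}$$

### 2.2. Notation and useful inequalities.

The $L^2(\Omega)$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|v\|_\rho^2=(\rho v,v)$. The symbol $\lesssim$ hides constants that do not depend on the discretization parameters. For a bounded divergence-free field $b$ we write $D_b=\partial_t+b\cdot\nabla$. If $F$ and $w$ are Lipschitz, then

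$$\frac{d}{dt}\int_\Omega F(w)\,dx=\int_\Omega F'(w)\,D_bw\,dx. \tag{2.3}$$

We also use the norm

$$\|y\|_*^2=\sum_{i=1}^d\int\operatorname*{ess\,sup}_{x_i}|y|^2\,d\hat x_i ,$$

where $\hat x_i$ denotes the variables other than $x_i$. The fundamental theorem of calculus on lines gives the last inequality in

$$\|y\|_{L^1}\le\|y\|\le\|y\|_*\lesssim\|y\|^{1/2}\|y\|_{H^1}^{1/2}. \tag{2.4}$$

### 2.3. Finite element preliminaries.

We use a quasi-uniform simplicial mesh of size $h\le1$, so fine that no vertex patch $\omega_z$ wraps around the box. Let $\mathcal M$, $\mathcal V$ and $\mathcal Q$ be the continuous piecewise polynomials of degrees $k$, $\ell\ge2$ and $\ell-1$, where $\mathcal V$ is vector valued. The Taylor–Hood pair $\mathcal V\times\mathcal Q$ is inf-sup stable [23]. We set

$$\mathcal Z=\{v\in\mathcal V:(\operatorname{div}v,q)=0\ \ \forall q\in\mathcal Q\}.$$

Let $\Pi$ be the $H^1$-orthogonal projection onto $\mathcal Z$. For divergence-free $y\in H^1$, the standard Stokes estimates [23] give

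$$\|y-\Pi y\|+h\|y-\Pi y\|_{H^1}\lesssim h\inf_{v\in\mathcal V}\|y-v\|_{H^1}. \tag{2.5}$$

The projection of an element along a coordinate axis has measure $O(h^{d-1})$. Hence piecewise polynomials satisfy

$$\|y\|_*\lesssim h^{-1/2}\|y\|. \tag{2.6}$$

For a vector field $g$ we put $\operatorname{osc}(g)^2=\sum_z\inf_{P\in[\mathbb P_{\ell-2}]^d}\|g-P\|^2_{L^2(\omega_z)}$.

**Lemma 2.1.** *There is a linear map $\sigma$ from $\mathcal V$ to the $H(\operatorname{div})$-conforming piecewise polynomials of degree $\ell$ with the following properties.*

1. *On an element $K$, $\sigma(v)$ depends only on $\operatorname{div}v$ in the elements touching $K$.*
2. *If $v\in\mathcal Z$, then $\operatorname{div}(v-\sigma(v))=0$.*
3. *$\|\sigma(v)\|_{L^s}\lesssim h\|\operatorname{div}v\|_{L^s}$ for $s\in\{2,\infty\}$, and $|(\sigma(v),g)|\lesssim h\|\operatorname{div}v\|\operatorname{osc}(g)$.*

*Proof.* Let $\lambda_z$ be the hat function of the vertex $z$, and let $I_K$ be Lagrange interpolation of degree $\ell-1$. On each $K\subset\omega_z$ define $r_z\in\mathbb P_{\ell-1}(K)$ by

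$$(r_z,q)_K=(\operatorname{div}v,I_K(\lambda_zq))_K\qquad\forall q\in\mathbb P_{\ell-1}(K).$$

Then $\sum_zr_z=\operatorname{div}v$ and $\|r_z\|\lesssim\|\operatorname{div}v\|_{L^2(\omega_z)}$. Let $\tilde r_z$ be $r_z$ minus its $L^2(\omega_z)$-projection onto $\mathbb P_{\ell-1}$. If $v\in\mathcal Z$, then $\tilde r_z=r_z$, because the interpolant of $\lambda_zq$ lies in $\mathcal Q$ for every polynomial $q$.

Since $\tilde r_z$ has zero mean, there is a BDM field $\sigma_z$ of degree $\ell$ on $\omega_z$, linear in $r_z$, with zero normal trace, $\operatorname{div}\sigma_z=\tilde r_z$ and $\|\sigma_z\|\lesssim h\|r_z\|$ [23]. Integration by parts shows that $\sigma_z$ is orthogonal to the curl-free fields in $[\mathbb P_{\ell-2}]^d$. Fix $K\subset\omega_z$ with bubble function $\beta\in\mathbb P_{d+1}$. We can therefore find $y\in[\mathbb P_{\ell-2}]^d$ with

$$(\beta\operatorname{curl}y,\operatorname{curl}g)_K=-(\sigma_z,g)\qquad\forall g\in[\mathbb P_{\ell-2}]^d .$$

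Add $\operatorname{curl}(\beta\operatorname{curl}y)$ to $\sigma_z$ on $K$. This changes neither the divergence nor the normal traces, and it preserves the bound by scaling. Now $\sigma_z$ is orthogonal to all of $[\mathbb P_{\ell-2}]^d$. The field $\sigma(v)=\sum_z\sigma_z$ has the stated properties, since the patches have finite overlap. ∎

By the inverse inequality we also have $\|\sigma(v)\|\lesssim\|v\|$.

## 3. Fully discrete method.

Let $t_n=n\tau$ with $\tau\le1$, and $I_n=(t_n,t_{n+1})$. For a function $w$ on $I_n$, $w_L$ and $w_R$ denote its values at the left and right endpoints. All integrals are assumed to be evaluated exactly.

### 3.1. The density update.

Fix $0<\gamma\le\min\{\frac12,(h+\tau)^{2k}\}$. Let $\Phi:\mathbb R\to(-1,1)$ be the odd increasing function

$$\Phi(s)=s\quad(0\le s\le1-\gamma),\qquad\Phi(s)=1-\frac{\gamma^2}{s-1+2\gamma}\quad(s\ge1-\gamma).$$

Put $G(s)=\int_0^s\Phi$ and $H(r)=\sup_s\,(rs-G(s))$. Since $G(s)\le s^2/2$, we have $H(r)\ge r^2/2$, with equality for $|r|\le1-\gamma$.

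We start from $c^0=(1-\gamma)c(0)$. Given $c^n$ and a bounded divergence-free field $b$ on $I_n$, let $\theta$ minimize the convex functional

$$\mathcal J(\theta)=\int_\Omega G(\theta_R)+\int_{I_n}\!\int_\Omega G(-D_b\theta)-(c^n,\theta_L) \tag{3.1}$$

over the finite-dimensional space $\mathcal W_n=\mathbb P_k(I_n;\mathcal M)$. Then set

$$c^{n+1}=\Phi(\theta_R),\qquad c_h=\Phi(-D_b\theta)\ \text{ on }I_n. \tag{3.2}$$

The Euler–Lagrange equation of (3.1) is the space-time Galerkin relation

$$(c^{n+1},w_R)-(c^n,w_L)=\int_{I_n}(c_h,D_bw)\,dt\qquad\forall w\in\mathcal W_n. \tag{3.3}$$

Constants satisfy (3.3), because $\operatorname{div}b=0$. So (3.3) also holds for the densities $\rho^n$, $\rho_h$ given by (2.2).

### 3.2. The momentum update.

For the coupled method we take $k\ge2\ell$, so that products of velocities are admissible in (3.3); this degree condition is also noted in [3]. Let $\mathcal U_n=\mathbb P_1(I_n;\mathcal Z)$ and

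$$a(y,v)=2\mu(\mathbb Dy,\mathbb Dv)+(\operatorname{div}y,\operatorname{div}v),\qquad a(v,v)\ge\mu\|\nabla v\|^2+\|\operatorname{div}v\|^2 .$$

We start from $u^0=\Pi u(0)$. The method reads: find $u_h\in\mathcal U_n$ such that, with the density computed from (3.1)–(3.2) for $b=u_h-\sigma(u_h)$,

$$
\begin{aligned}
&(\rho^{n+1}u_{h,R},v_R)-(\rho^nu^n,v_L)\\
&\quad+\int_{I_n}\Big[-(\rho_hu_h,\partial_tv+u_h\cdot\nabla v)+\tfrac12(\rho_h\sigma(v),\nabla|u_h|^2)+a(u_h,v)-(\rho_hf,v)\Big]dt=0
\end{aligned}\tag{3.4}
$$

for all $v\in\mathcal U_n$. Then set $u^{n+1}=u_{h,R}$. By inf-sup stability there is a pressure $p_h\in\mathbb P_1(I_n;\mathcal Q)$ such that the left side of (3.4) equals $\int_{I_n}(p_h,\operatorname{div}v)\,dt$ for all $v\in\mathbb P_1(I_n;\mathcal V)$. For constant density, the nonlinear terms of (3.4) reduce to the EMAC form [1].

### 3.3. Properties of the method.

**Table 1.** Properties of the method. Here $w\in\mathcal M$, $v\in\mathcal V$, and $\mathbb S$ is a symmetric tensor that depends locally on the solution.

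| Property | Statement |
|---|---|
| Bounds | $\rho_{\min}<\rho^n,\rho_h<\rho_{\max}$ pointwise |
| Shift invariance | for given $b$, a shift of $\rho(0),\rho_{\min},\rho_{\max}$ shifts $\rho^n,\rho_h$ by the same constant |
| Mass | $(\rho^{n+1}-\rho^n,w)=\int_{I_n}(\rho_hb,\nabla w)$ |
| Momentum, angular momentum | $(\rho^{n+1}u^{n+1}-\rho^nu^n,v)=\int_{I_n}[(\mathbb S,\mathbb Dv)+(\rho_hf,v)]$ |
| Kinetic energy | $\frac12\lVert u^{n+1}\rVert^2_{\rho^{n+1}}+\int_{I_n}a(u_h,u_h)\le\frac12\lVert u^n\rVert^2_{\rho^n}+\int_{I_n}(\rho_hf,u_h)$ |
| Entropy | $\int_\Omega H(c^{n+1})+\int_{I_n}\int_\Omega H(c_h)\le(1+\tau)\int_\Omega H(c^n)$ |

The choices $w=1$ and $v=\text{const}$ give global conservation. Suppose instead that $v$ is a rigid motion on a union of elements and vanishes beyond one further layer. Then $\mathbb Dv$ is supported in that layer, and we obtain the local balances of momentum and angular momentum in the sense of [24].

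**Theorem 3.1.** *For every $k\ge1$ and every bounded divergence-free $b$, the density update has a unique solution. For $k\ge2\ell$, the coupled method has a solution for every $\tau\le1$ and $\mu\ge0$. Every solution has the properties in Table 1.*

*Proof.* We treat the claims one at a time.

**Solvability of the density update:** By (2.3) with $F=|\cdot|$,

$$\max_{t\in \bar I_n}\|\theta(t)\|_{L^1}\le\|\theta_R\|_{L^1}+\int_{I_n}\|D_b\theta\|_{L^1}\,dt .$$

So $\theta\mapsto(\theta_R,D_b\theta)$ is injective, and $\mathcal J$ is strictly convex. By induction $\|c^n\|_{L^\infty}<\lambda$ for some $\lambda<1$. Since $G(s)\ge\lambda|s|-C_\lambda$, we get

$$\mathcal J(\theta)\ge(\lambda-\|c^n\|_{L^\infty})\max_t\|\theta(t)\|_{L^1}-2C_\lambda .$$

Hence the minimizer exists, is unique, and is bounded independently of $b$. It therefore depends continuously on $b\in L^\infty$.

**Bounds, shift invariance and mass:** The bounds follow from (3.2). A shift leaves $c(0)$ unchanged, and hence also $c^n$ and $c_h$. The mass balance is (3.3) with a time-independent $w$.

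**Entropy:** Put $z=-D_b\theta$, $\omega(t)=1+t_{n+1}-t$ and $y=\theta/\omega$, so that $\omega D_by=y-z$. By (2.3) and the convexity of $G$,

$$\frac{d}{dt}\Big(\omega\int_\Omega G(y)\Big)=\int_\Omega\big[-G(y)+\Phi(y)(y-z)\big]\ge-\int_\Omega G(z).$$

Integration over $I_n$ gives

$$(1+\tau)\int_\Omega G(y_L)\le\int_\Omega G(\theta_R)+\int_{I_n}\!\int_\Omega G(z).$$

Now use $H(\Phi(s))=s\Phi(s)-G(s)$ and (3.3) with $w=\theta$:

$$
\begin{aligned}
\int_\Omega H(c^{n+1})+\int_{I_n}\!\int_\Omega H(c_h)&=(c^n,\theta_L)-\int_\Omega G(\theta_R)-\int_{I_n}\!\int_\Omega G(z)\\
&\le(1+\tau)\int_\Omega\big[c^ny_L-G(y_L)\big]\le(1+\tau)\int_\Omega H(c^n).
\end{aligned}
$$

**Kinetic energy:** By (3.3) with $w=u_h\cdot v$, the left side of (3.4) equals

$$(\rho^n(u_{h,L}-u^n),v_L)+\int_{I_n}\big[(\rho_hD_bu_h,v)+B(u_h,v)+a(u_h,v)-(\rho_hf,v)\big]dt, \tag{3.5}$$

where

$$B(y,v)=\big(\rho_h[\sigma(v)\cdot\nabla y-\sigma(y)\cdot\nabla v],u_h\big)$$

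is antisymmetric in $(y,v)$. For $y\in\mathcal U_n$ and any field $y^n$, (3.3) with $w=|y|^2/2$ gives

$$(\rho^n(y_L-y^n),y_L)+\int_{I_n}(\rho_hD_by,y)\,dt=\tfrac12\|y_R\|^2_{\rho^{n+1}}-\tfrac12\|y^n\|^2_{\rho^n}+\tfrac12\|y_L-y^n\|_{\rho^n}^2. \tag{3.6}$$

Taking $v=y=u_h$ and $y^n=u^n$ proves the energy inequality.

**Solvability of the coupled method:** The left side of (3.4) depends continuously on $u_h\in\mathcal U_n$. By (3.5) and (3.6), its value at $v=u_h$ is at least

$$\tfrac12\rho_{\min}\big(\|u_{h,R}\|^2+\|u_{h,L}-u^n\|^2\big)-C\big(1+\|u_{h,L}\|+\|u_{h,R}\|\big).$$

As $u_h$ is affine in time, this is positive on a large sphere in $\mathcal U_n$. Brouwer's theorem gives a solution.

**Momentum and angular momentum:** By Lemma 2.1(1), $\frac12(\rho_h\sigma(v),\nabla|u_h|^2)=(g_h,\operatorname{div}v)$ for a piecewise polynomial $g_h$ that depends locally on $\rho_h$ and $u_h$. A time-independent $v$ then gives the stated balance with

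$$\mathbb S=\rho_hu_h\otimes u_h-2\mu\,\mathbb Du_h+(p_h-g_h-\operatorname{div}u_h)\,\mathbb I .$$ ∎

## 4. Accuracy of the density update.

We treat smooth densities, thin layers and jumps at the same time.

**Assumption A.** The field $u$ is bounded, Lipschitz in space and divergence-free, and $c$ is a weak solution of $D_uc=0$. There are $\varepsilon\in[0,1]$, $\alpha>0$ and $\varphi\in W^{k+1,\infty}((0,T)\times\Omega)$ such that

$$c=\max\{-1,\min\{1,\varphi/\varepsilon\}\}\quad\text{if }\varepsilon>0,\qquad c=\operatorname{sign}\varphi\quad\text{if }\varepsilon=0,$$

and

$$\varepsilon+|\varphi|+|\nabla\varphi|\ge\alpha,\qquad (r-c)\,D_u\varphi\ge0\quad\forall r\in[-1,1]. \tag{4.1}$$

The last condition holds if $\varphi$ is transported by $u$. In particular, every smooth $c$ is covered by taking $\varepsilon=1$ and $\varphi=c$.

A jump across a smooth moving interface is covered as well, even if $u$ is only Lipschitz. Take a smooth non-degenerate level set function $\varphi_1$. Then $D_u\varphi_1$ is Lipschitz in space and vanishes on the interface, so $|D_u\varphi_1|\le\Lambda|\varphi_1|$ for some $\Lambda$. The function $\varphi=e^{-\Lambda t}\varphi_1$ satisfies (4.1) with $\varepsilon=0$.

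We measure the distance from a function $r$, $|r|<1$, to $c(t)$ by

$$\mathcal R(r,t)=\int_\Omega\Big[\varepsilon\big(H(r)-\tfrac12c^2\big)-\varphi\,(r-c)\Big]dx,$$

and we write $\mathcal R^n=\mathcal R(c^n,t_n)$ and $\mathcal R(t)=\mathcal R(c_h(t),t)$.

**Theorem 4.1.** *Let $k\ge1$, let Assumption A hold, and let $b$ be any bounded divergence-free field. Then, for all $t_n\le T$,*

$$\|c^n-c(t_n)\|_{L^1}^2+\varepsilon\|c^n-c(t_n)\|^2\lesssim\mathcal R^n,\qquad
\mathcal R^n+\int_0^{t_n}\mathcal R\,dt\lesssim(h+\tau)^{2k}+\int_0^{t_n}\|b-u\|_*^2\,dt. \tag{4.2}$$

*The constants depend only on $T$, $k$, $\alpha$, $\|u\|_{L^\infty}$, $\|\varphi\|_{W^{k+1,\infty}}$ and the shape regularity of the mesh. If $\varepsilon=1$, then $\|\cdot\|_*$ may be replaced by $\|\cdot\|$. In particular, for $b=u$,*

$$\max_n\|c^n-c(t_n)\|_{L^1}\lesssim(h+\tau)^k ,$$

*also when $c$ is discontinuous, and with no relation between $h$ and $\tau$.*

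*Proof.* We put $\kappa=(h+\tau)^k$ and argue in three steps.

**Coercivity:** Fix $t$ and $r$, and let $\delta=r-c$. Since $H(r)\ge r^2/2$, the integrand of $\mathcal R$ is at least

$$\tfrac\varepsilon2\delta^2+(\varepsilon c-\varphi)\,\delta=\tfrac\varepsilon2\delta^2+(|\varphi|-\varepsilon)_+|\delta|=:R. \tag{4.3}$$

The equality holds because $\varepsilon c=\varphi$ where $|\varphi|\le\varepsilon$, while elsewhere $c=\operatorname{sign}\varphi$ and $\delta$ has the opposite sign. We claim that

$$\int_\Omega|\delta|\,|y|\,dx\lesssim\mathcal R(r,t)^{1/2}\,\|y\|_*\qquad\text{for every }y. \tag{4.4}$$

If $\varepsilon\ge\alpha/4$, then $R\gtrsim\delta^2$, and (4.4) holds even with $\|y\|$ on the right.

Otherwise, use (4.1) to divide $\Omega$ into a fixed number of cubes, on each of which either $|\varphi|\ge3\alpha/8$ or $|\partial_i\varphi|\gtrsim1$ for some $i$. On cubes of the first kind, $R\gtrsim|\delta|\ge\delta^2/2$, and the Cauchy–Schwarz inequality applies.

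On a cube of the second kind, consider a segment in the direction $x_i$ and let $\varrho=\int R\,dx_i$. Along it $\varphi$ is strictly monotone. So $\{|\varphi|\le\varepsilon\}$ has length $O(\varepsilon)$, and $\{\varepsilon<|\varphi|\le\varepsilon+s\}$ has length $O(s)$. Splitting the segment into these two sets and the rest gives

$$\int|\delta|\,dx_i\lesssim\varrho^{1/2}+s+\varrho/s\qquad\forall s>0 .$$

Hence $\int|\delta|\,dx_i\lesssim\varrho^{1/2}$. Multiply by $\operatorname{ess\,sup}_{x_i}|y|$ and apply the Cauchy–Schwarz inequality in $\hat x_i$. This proves (4.4). The first part of (4.2) follows from (4.3) and from (4.4) with $y=1$.

**One time step:** Write $\delta^n=c^n-c(t_n)$, $\delta=c_h-c$ and $\omega=1+t_{n+1}-t$. Let $I_h$ be Lagrange interpolation onto $\mathcal M$. Let $w\in\mathcal W_n$ be the tensor product Lagrange interpolant of $\omega\varphi$, with both endpoints of $I_n$ among the time nodes. Then

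$$w_R=I_h\varphi(t_{n+1}),\qquad w_L=(1+\tau)I_h\varphi(t_n),$$

and, uniformly on $I_n\times\Omega$,

$$D_uw=\omega D_u\varphi-\varphi+O(\kappa),\qquad\nabla w=\omega\nabla\varphi+O(\kappa).$$

Subtract the weak form of $D_uc=0$ from (3.3):

$$(\delta^{n+1},w_R)-(\delta^n,w_L)=\int_{I_n}\big[(\delta,D_uw)+(c_h,(b-u)\cdot\nabla w)\big]dt .$$

The field $c\nabla\varphi$ is the gradient of a Lipschitz function of $\varphi$, and $b-u$ is divergence-free. Therefore $(c,(b-u)\cdot\nabla\varphi)=0$. Moreover $(\delta,D_u\varphi)\ge0$ by (4.1). It follows that

$$
\begin{aligned}
&-(\delta^{n+1},I_h\varphi(t_{n+1}))+(1+\tau)(\delta^n,I_h\varphi(t_n))-\int_{I_n}(\delta,\varphi)\,dt\\
&\qquad\le C\int_{I_n}\Big[\int_\Omega|\delta|\,|b-u|\,dx+\kappa\|\delta\|_{L^1}+\kappa\|b-u\|_{L^1}\Big]dt .
\end{aligned}\tag{4.5}
$$

Let $S^n$ be defined like $\mathcal R^n$, with $I_h\varphi(t_n)$ in place of $\varphi(t_n)$. Add $\varepsilon$ times the entropy inequality of Table 1 to (4.5), and recall that $\int_\Omega c^2$ is constant in time. With (4.4) and Young's inequality we obtain

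$$S^{n+1}+\tfrac12\int_{I_n}\mathcal R\,dt\le(1+\tau)S^n+C\int_{I_n}\big(\kappa^2+\|b-u\|_*^2\big)dt. \tag{4.6}$$

**Summation:** By (4.4),

$$|S^n-\mathcal R^n|\lesssim h^{k+1}\|\delta^n\|_{L^1}\lesssim\kappa\,(\mathcal R^n)^{1/2},$$

so $S^n\ge\frac12\mathcal R^n-C\kappa^2$. Also $S^0\le C\gamma\le C\kappa^2$, because $H(c^0)=(c^0)^2/2$. Divide (4.6) by $(1+\tau)^{n+1}$ and sum. Since $(1+\tau)^n\le e^T$, this gives the second part of (4.2). ∎

### 4.1. Discussion.

For $\varepsilon=0$ the entropy inequality was not needed. Thus any scheme that satisfies the exact bounds and the Galerkin relation (3.3) transports smooth interfaces with order $k$.

For $b=u$ and $k\ge2$, the mean thickness of the numerical interface is asymptotically smaller than a cell. By (4.3), the amount of misplaced fluid at distance larger than $s$ from the interface is $O((h+\tau)^{2k}/s)$. The squared density, and every integral $\int F(\rho)$ with Lipschitz $F$, is conserved up to $O((h+\tau)^k)$.

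## 5. Accuracy of the coupled method.

We consider a solution $(\rho,u,p)$ of (2.1) of one of two kinds.

- **(J)** We have $\mu>0$. The density equals $\rho_{\min}$ and $\rho_{\max}$ on the two sides of a smooth moving closed hypersurface, and $u$ and $p$ are smooth up to it from each side. We put $\eta=(h+\tau)^{3/2}$.
- **(S)** We have $0\le\mu\le1$, and the solution is smooth. The density may touch its bounds. We put $\eta=h^\ell+\tau^2$.

**Theorem 5.1.** *Let $k\ge2\ell$. There are $\tau_0>0$ and $C$ such that, for $\tau\le\tau_0$, every solution of the method satisfies*

$$\max_n\Big(\|\rho^n-\rho(t_n)\|_{L^1}+\|u^n-u(t_n)\|\Big)+\Big(\mu\int_0^T\|\nabla(u_h-u)\|^2dt\Big)^{1/2}\le C\eta .$$

*In case (S) the density error may be measured in $L^2$, and $C$ and $\tau_0$ depend on norms of the solution but not otherwise on $\mu$.*

*Proof.* Assumption A holds with $\varepsilon=0$ in case (J) and with $\varepsilon=1$ in case (S). In case (S) we read $\|\cdot\|_*$ as $\|\cdot\|$ throughout. In both cases $(h+\tau)^k\lesssim\eta$.

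**Approximation:** In case (J), $u$ and its tangential derivatives are continuous across the interface. Incompressibility and the continuity of the normal stress then show that $\nabla u$ and $p$ are continuous. Differentiating along the moving interface shows the same for $\partial_tu$. So $u\in W^{2,\infty}$ and $p\in W^{1,\infty}$ in space-time.

The patches cut by the interface have total volume $O(h)$. On them we use this global regularity, and elsewhere we use smoothness. With Lagrange interpolation and (2.5) we get, in both cases and uniformly in $t$,

$$\|u-\Pi u\|_{H^1}+\|\partial_t(u-\Pi u)\|+\inf_{q\in\mathcal Q}\|p-q\|+h\operatorname{osc}(\rho\nabla|u|^2)\lesssim\eta. \tag{5.1}$$

The first term is $O(h^{3/2})$ and $d\le3$. Comparison with the interpolant and an inverse inequality therefore give $\|\Pi u\|_{W^{1,\infty}}\lesssim1$.

For a function $y$ of time, let $\pi y$ be the affine function on $I_n$ with the same mean and the same right endpoint value. Put

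$$U=\pi\Pi u,\qquad\xi=U-u=\xi_1+\xi_2,\qquad\xi_1=\pi u-u,\qquad\xi_2=\pi(\Pi u-u).$$

In case (J) the interface sweeps a volume $O(\tau)$ during $I_n$. There $\nabla\xi_1=O(\tau)$, and elsewhere $\nabla\xi_1=O(\tau^2)$. Hence, in both cases and for $t\in I_n$,

$$\|\xi\|_{H^1}+\tau\|\rho(t)-\rho(t_n)\|\lesssim\eta,\qquad\|U\|_{W^{1,\infty}}\lesssim1,\qquad\|\partial_t\xi_1\|_{L^\infty}\lesssim\tau. \tag{5.2}$$

Let $e=u_h-U$, $e^n=u^n-\Pi u(t_n)$ and $\xi^n=(\Pi u-u)(t_n)$, so that $e^0=0$. Define $N\ge\|e\|$ by $N^2=\|e\|\,\|e\|_{H^1}$ in case (J) and by $N=\|e\|$ in case (S). We have

$$b-u=e-\sigma(e)+\xi-\sigma(U),\qquad\operatorname{div}U=\operatorname{div}\xi .$$

So Lemma 2.1, (2.4) and (2.6) give

$$\|e\|_*+\|\sigma(e)\|_*\lesssim N,\qquad\|b-u\|_*\lesssim N+\eta. \tag{5.3}$$

**Error equation:** Take $v=e$ in (3.5), and subtract the momentum equation of (2.1) tested with $e$. Using (3.6) and $B(e,e)=0$, we find

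$$\tfrac12\|e^{n+1}\|^2_{\rho^{n+1}}-\tfrac12\|e^n\|^2_{\rho^n}+\tfrac12\|e_L-e^n\|^2_{\rho^n}+\int_{I_n}a(e,e)\,dt=-T_1-\int_{I_n}(T_2+T_3+T_4+T_5)\,dt, \tag{5.4}$$

where, for any $q\in\mathcal Q$,

$$
\begin{aligned}
T_1&=(\rho^n(\xi_L-\xi^n),e_L)+\int_{I_n}(\rho_h\partial_t\xi,e)\,dt,&T_2&=((\rho_h-\rho)(D_uu-f),e),\\
T_3&=(\rho_h[(b-u)\cdot\nabla U+u\cdot\nabla\xi],e),&T_4&=B(U,e),\\
T_5&=a(\xi,e)+(p-q,\operatorname{div}e).
\end{aligned}
$$

**The time derivative:** By (5.1), $\|\xi_{2,L}-\xi^n\|\lesssim\tau\eta$ and $\|\partial_t\xi_2\|\lesssim\eta$. As $e$ is affine in time, these terms contribute at most $C\eta\int_{I_n}\|e\|\,dt$ to $T_1$.

The function $\xi_1$ has zero mean on $I_n$ and vanishes at $t_{n+1}$, and $\partial_te$ is constant in time. Integration by parts gives

$$(\rho^n\xi_{1,L},e_L)+\int_{I_n}(\rho^n\partial_t\xi_1,e)\,dt=0 .$$

What remains of $T_1$ is $\int_{I_n}((\rho_h-\rho^n)\partial_t\xi_1,e)\,dt$. Write

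$$\rho_h-\rho^n=(\rho_h-\rho)+(\rho-\rho(t_n))+(\rho(t_n)-\rho^n).$$

By (4.4), (5.2) and (5.3),

$$|T_1|\lesssim\int_{I_n}\big(\eta+\mathcal R^{1/2}+(\mathcal R^n)^{1/2}\big)N\,dt .$$

**The terms $T_2$, $T_3$ and $T_5$:** By (4.4) and (5.1)–(5.3),

$$|T_2|\lesssim\mathcal R^{1/2}N,\qquad|T_3|\lesssim(N+\eta)N,\qquad|T_5|\lesssim\eta\,a(e,e)^{1/2}.$$

**The correction term $T_4$:** Since $u_h=u+\xi+e=U+e$,

$$
\begin{aligned}
T_4={}&\tfrac12(\sigma(e),\rho\nabla|u|^2)+\tfrac12((\rho_h-\rho)\sigma(e),\nabla|u|^2)\\
&+(\rho_h\sigma(e)\cdot\nabla\xi,u)+(\rho_h\sigma(e)\cdot\nabla U,\xi+e)-(\rho_h\sigma(U)\cdot\nabla e,U+e).
\end{aligned}
$$

The first term is $O(\eta\|\operatorname{div}e\|)$ by Lemma 2.1 and (5.1). The second is $O(\mathcal R^{1/2}N)$ by (4.4) and (5.3). For the last three we use

$$\|\sigma(e)\|+h\|\nabla e\|\lesssim\|e\|,\qquad\|\sigma(U)\|\lesssim h\eta,\qquad\|\sigma(U)\|_{L^\infty}\lesssim h .$$

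They are then $O((\eta+\|e\|)\|e\|)$.

**Summation:** Let $Y_n$ be the sum of $\|e^n\|^2$, of $\int_0^{t_n}a(e,e)\,dt$, and of the squared jumps $\|e_L-e^j\|^2$ on the intervals $I_j$ with $j<n$. Theorem 4.1 and (5.3) give

$$\max_{j\le n}\mathcal R^j+\int_0^{t_n}\mathcal R\,dt\lesssim\eta^2+\int_0^{t_n}N^2dt. \tag{5.5}$$

Summing (5.4) and using (5.5) and Young's inequality, we get $Y_n\lesssim\eta^2+\int_0^{t_n}N^2dt$.

For every $\epsilon>0$ we have $N^2\le\epsilon\,a(e,e)+C_\epsilon\|e\|^2$. This uses $\mu>0$ in case (J) and is trivial in case (S). Since $e$ is affine in time, $\int_{I_j}\|e\|^2dt\lesssim\tau(Y_j+Y_{j+1})$. Consequently

$$Y_n\le C\eta^2+C\tau\sum_{j\le n}Y_j .$$

For $C\tau\le\frac12$, the discrete Gronwall lemma gives $Y_n\lesssim\eta^2$. Then (5.5) gives $\mathcal R^n\lesssim\eta^2$. The theorem now follows from (4.2), (5.1) and (5.2). ∎

### 5.1. Sharpness.

**Proposition 5.2.** *There is a solution of type (J) with the following property. If $v(t)$ and $r(t)$ are any piecewise polynomials of fixed degree on the mesh, and $h$ is small, then*

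$$\Big(\int_0^T\|\nabla(u-v)\|^2dt\Big)^{1/2}\gtrsim h^{3/2},\qquad\int_0^T\|\rho-r\|_{L^1}\,dt\gtrsim h .$$

*Proof.* Let $s=x_2-t$, and let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors. Take

$$c=\operatorname{sign}\sin2\pi s,\qquad f=\cos(2\pi s)\,\mathbf e_1,\qquad p=0,\qquad u=V(s)\,\mathbf e_1+\mathbf e_2 ,$$

where $V$ is periodic and $-\mu V''=\rho\cos2\pi s$. Such a $V$ exists because the right side has zero mean. This is a solution of type (J), and $V''$ jumps at $s=0$.

Each element contains a ball of radius comparable to $h$. Suppose that the plane $s=0$ is within half a radius of its center. On the ball, $V'$ is then an affine function plus a fixed nonzero multiple of $|s|$, up to $O(h^2)$. By scaling and compactness, the squared $L^2$ distance from $V'$ to the polynomials is $\gtrsim h^{d+2}$ on the ball. In the same way, the $L^1$ distance from $\rho$ to the polynomials is $\gtrsim h^d$.

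This configuration lasts for a time $\gtrsim h$, and it occurs for $\gtrsim h^{-d}$ elements. Summing over the elements gives both bounds. ∎

So the velocity estimate of Theorem 5.1 is optimal in the energy norm for $\tau\lesssim h$. The density estimate is better than that of any piecewise polynomial approximation on the same mesh.

## 6. Conclusion.

We have given a Galerkin method for variable density flow that is bound-preserving, shift-invariant, energy stable and locally conservative in mass, momentum and angular momentum. This provides a discretization of the kind asked for in [3]. The bounds, combined with Galerkin orthogonality, also remove the first-order barrier at density jumps. Interfaces are transported with arbitrary order, and the coupled two-fluid problem is solved with the best order that the velocity space allows in the energy norm.

The results have limits. Kinetic energy is dissipated rather than conserved exactly, and the squared density is conserved only up to the error. The analysis assumes periodic boundary conditions, constant viscosity, exact integration, and jumps between the two global bounds. We report no computations. Natural next steps are to analyze quadrature for the steep functions (3.2), to treat more than two fluids, and to enrich the velocity space so that the coupled problem also reaches arbitrary order.
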